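\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\IDJ}{\beta^*_{\mathrm{IDJ}}}

\title{Optimal Detection For Structured Sparse Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the non-null observations of a sparse mixture are placed independently, the detection boundary can be computed from the Hellinger distance, which tensorizes. This paper treats the case where they lie on a random set with an arbitrary distribution, and where the null and non-null laws are also arbitrary. We show that the squared Hellinger affinity between the hypotheses is given, up to a factor of two in the non-null proportion and with no other loss, by a capacity for one explicit kernel. Thus a conditional second moment computation locates the detection boundary of every such problem, including those with heavy-tailed likelihood ratios. We also show that noise models are ordered in all structured problems exactly as they are in the unstructured one, and that for every structure a single test attains the boundary over all alternatives with monotone likelihood ratio. As applications, we locate the detection threshold of an arbitrary subgraph planted in a random graph of arbitrary density within a factor of four, and we obtain the explicit boundary for a sparse mixture confined to a hidden community.
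\end{abstract}

\section{Introduction}

In many searches for rare and weak signals, the affected observations are not scattered at random. Anomalous sensors lie along a path or in a cluster, differentially expressed genes occupy a submatrix, and unusual links in a network form a subgraph. The observations may be counts, indicators or $p$-values rather than Gaussian scores. The limits of detection then depend on two things: the laws of a null and a non-null observation, and the geometry of the affected set. The purpose of this paper is to determine these limits when both are arbitrary.

\subsection{Detection of unstructured sparse mixtures}

Let $Q$ and $G$ be the null and non-null laws, and write $G_\epsilon=(1-\epsilon)Q+\epsilon G$. The classical problem is to test
\begin{equation}\label{eq:iid}
H_0: Y\sim Q^n \qquad\text{versus}\qquad H_1: Y\sim (G_\epsilon)^n,
\end{equation}
with $\epsilon=n^{-\beta}$. For $Q=\calN(0,1)$ and $G=\calN(\sqrt{2r\log n},1)$, Ingster \cite{Ingster} and Donoho and Jin \cite{DJ} showed that the critical value of $\beta$ is
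\begin{equation}\label{eq:idj}
\IDJ(r)=\begin{cases}\frac12+r & 0<r\le\frac14\\ 1-(1-\sqrt r)_+^2 & r>\frac14,\end{cases}
\end{equation}
and Donoho and Jin showed that higher criticism attains it adaptively. Cai and Wu \cite{CW} extended both results to general laws under a regularity condition on the likelihood ratio. See \cite{Ditzhaus,Kotekal} for further extensions. Their starting point is that \eqref{eq:iid} is governed by the function
\begin{equation}\label{eq:h}
h(\delta)\triangleq H^2(Q,G_\delta),\qquad 0\le\delta\le1,
\end{equation}
which we call the \emph{Hellinger profile}. Indeed, the Hellinger affinity between the hypotheses equals $(1-h(\epsilon)/2)^n$. The second moment of the likelihood ratio cannot play this role. In the Gaussian example it suggests the boundary $\frac12+r$, which is wrong for all $r>\frac14$.

\subsection{Detection of structured sparse mixtures}

Let $\pi$ be any distribution on the subsets of $[n]$. We consider the hypotheses
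\begin{equation}\label{eq:HT}
H_0: Y\sim Q^n\qquad\text{versus}\qquad H_1: S\sim\pi,\quad
Y_v\sim\begin{cases}G_\epsilon& v\in S\\ Q& v\notin S\end{cases}\ \text{ independently given } S.
\end{equation}
Problem \eqref{eq:iid} is the case $S=[n]$. Other choices give paths \cite{ACHZ}, clusters \cite{ACD}, submatrices \cite{BI}, communities \cite{AV,VA}, planted subgraphs \cite{EH} and the combinatorial testing problems of \cite{ABDL}.

The alternative is no longer a product measure, so tensorization is unavailable. The works just cited prove a lower bound by a second moment computation, usually after a truncation, and then look for a test that matches it. Both steps are designed for the structure at hand, and general bounds such as those of \cite{ABDL,EH} match only under further assumptions. Gaussian shift models are studied in \cite{LPP,APV,NW}. Universality over noise distributions has been established for submatrix detection \cite{BBH} and for low-degree algorithms \cite{Kunisky}, under regularity conditions on the noise. We are not aware of an earlier characterization that holds for all $\pi$, $Q$ and $G$.

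Our results are as follows.
\begin{enumerate}
\item \emph{A formula for the boundary.} Let $\rho(\epsilon)$ be the Hellinger affinity between the hypotheses in \eqref{eq:HT}. Theorem~\ref{thm:main} states that
\[
\rho(\epsilon)^2\le \sfC(\epsilon)\le\rho(\epsilon/2)^2,
\]
where $\sfC$ is a capacity defined by a weighted second moment of the signal configuration. There are no regularity conditions and no asymptotics.
\item \emph{Universality.} If one noise model has a larger Hellinger profile than another, then it has a smaller affinity for every structure (Theorem~\ref{thm:univ}).
\item \emph{Adaptation.} For every $\pi$, one test attains the critical exponent for all non-null laws with monotone likelihood ratio (Theorem~\ref{thm:adapt}).
\item \emph{Explicit boundaries} for arbitrary planted subgraphs (Corollary~\ref{cor:graph}) and for hidden communities (Theorem~\ref{thm:comm}).
\end{enumerate}

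The main point is the inequality $\rho(\epsilon)^2\le\sfC(\epsilon)$. It says that when the conditional second moment method fails to prove impossibility, a good test exists. This is a counterpart for detection of Lyons' capacity criterion for percolation on trees \cite{Lyons} and of the theorems that identify thresholds with expectation thresholds \cite{FKNP,PP}. The proof converts any statistic with a small null variance and a large mean under the alternative into a test, without control of its variance under the alternative. It borrows two techniques: a special function for a martingale square function, in the manner of Burkholder \cite{Burkholder}, and the tensorization of negative moments used for reverse hypercontractivity \cite{MOS}.

\subsection{Organization}

Section~\ref{sec:limits} defines the fundamental limits and puts the problem in a canonical form. Sections~\ref{sec:main} and~\ref{sec:adapt} state the main results, and Section~\ref{sec:ex} works out examples. Section~\ref{sec:disc} discusses what remains open. The proofs are in Section~\ref{sec:pf}, and elementary facts about the Hellinger profile are in the appendix.

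\subsection{Notations}

We write $H^2(P,Q)=\int(\sqrt{\diff P}-\sqrt{\diff Q})^2$. The uniform law on $(0,p)$ is $U_p$. Inner products and norms of functions on $(0,1)^n$ are those of $L^2$ with Lebesgue measure. A prime on a random object denotes an independent copy. We use the convention $1/0=\infty$.

\section{Fundamental limits and canonical form}\label{sec:limits}

\subsection{Fundamental limits of detection}

Let $P_\epsilon$ be the law of $Y$ under the alternative in \eqref{eq:HT}. The \emph{risk} of a test is the sum of its Type-I and Type-II error probabilities. Denote the optimal risk by $\calE(\epsilon)$ and put
\[
\rho(\epsilon)\triangleq\int\sqrt{\diff P_\epsilon\,\diff Q^n}.
\]
The standard inequalities
\begin{equation}\label{eq:rhoE}
1-\sqrt{1-\rho^2}\le\calE\le\rho
\end{equation}
show that $\calE$ tends to zero, or to one, exactly when $\rho$ does. Both quantities are nonincreasing in $\epsilon$, because one can lower $\epsilon$ by replacing observations at random with fresh draws from $Q$.

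\begin{definition}
For a sequence of triples $(\pi,Q,G)$ indexed by $n$, let
\[
\underline\beta^*=\sup\{\beta\ge0:\calE(n^{-\beta})\to0\},\qquad
\overline\beta^*=\inf\{\beta\ge0:\calE(n^{-\beta})\to1\},
\]
with $\sup\emptyset=0$. When the two agree, we write $\beta^*$ for their value.
\end{definition}

By the minimax theorem, the minimax risk over a family of supports is the maximum of $\calE$ over the priors on that family. The bounds of Section~\ref{sec:main} therefore apply to minimax problems after maximizing over $\pi$.

\subsection{Representation by marks}\label{sec:marks}

Assume $G\ll Q$ and let $\Lambda=\diff G/\diff Q$. The likelihood ratio in \eqref{eq:HT} is $\E_S\prod_{v\in S}(1-\epsilon+\epsilon\Lambda(Y_v))$, so $\calE$ and $\rho$ depend on $(Q,G)$ only through the law of $\Lambda$ under $Q$. Put $p(s)=Q(\Lambda>s)$, which is a probability density on $(0,\infty)$. Let $\nu$ be the law of $p(s)$ when $s$ is drawn from this density. The function
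\[
u\mapsto\int_0^\infty\ind{u<p(s)}\,\diff s=\int\frac{\ind{u<p}}{p}\,\nu(\diff p)
\]
is the decreasing rearrangement of $\Lambda$. Hence we may assume that
\[
Q=U_1,\qquad G=\int U_p\,\nu(\diff p).
\]
This is Khintchine's representation of a decreasing density, applied to the $p$-value of the likelihood ratio.

Define the random vector of \emph{marks} $\xi\in(0,1]^n$ as follows. Given $S\sim\pi$, each $v\in S$ independently receives a mark drawn from $\nu$ with probability $\epsilon$. All other marks equal $1$. Under $P_\epsilon$, the observations are then conditionally independent with
\begin{equation}\label{eq:marked}
Y_v\mid\xi\ \sim\ U_{\xi_v}.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Characterization by capacity}

Define a kernel on mark vectors by
\begin{equation}\label{eq:K}
\sfK(\xi,\xi')\triangleq\prod_{v=1}^n\left(\frac34+\frac1{4\max(\xi_v,\xi'_v)}\right).
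\end{equation}
Only the sites marked in both configurations contribute, and $\sfK\ge1$. The \emph{capacity} of the problem is
\begin{equation}\label{eq:C}
\sfC(\epsilon)\triangleq\sup_{w\ge0}\ \frac{\big(\E[w(\xi)^{2/3}]\big)^3}{\E[w(\xi)w(\xi')\sfK(\xi,\xi')]},
\end{equation}
where $w$ ranges over the measurable functions for which the denominator is positive and finite.

\begin{theorem}\label{thm:main}
For every $n$, every $\pi$, every $G\ll Q$ and every $\epsilon\in[0,1]$,
\begin{equation}\label{eq:main}
\rho(\epsilon)^2\le\sfC(\epsilon)\le\rho(\epsilon/2)^2.
\end{equation}
\end{theorem}

The second inequality is a form of the truncated second moment method \cite{Ingster,BI,AV}. The first is its converse. Together they give the boundary, and they show that it always suffices to truncate on an event of the marks.

\begin{coro}\label{cor:boundary}
For any sequence of problems,
\[
\underline\beta^*=\sup\{\beta\ge0:\sfC(n^{-\beta})\to0\},\qquad \overline\beta^*=\inf\{\beta\ge0:\sfC(n^{-\beta})\to1\}.
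\]
Moreover, let $\xi$ be the marks at level $\epsilon_n$, and consider the condition that there are sets $A_n$ with
\begin{equation}\label{eq:cond}
\liminf_{n\to\infty}\Prob\{\xi\in A_n\}>0,\qquad \limsup_{n\to\infty}\E\big[\sfK(\xi,\xi')\ind{\xi,\xi'\in A_n}\big]<\infty.
\end{equation}
If $\liminf\calE(\epsilon_n)>0$, then \eqref{eq:cond} holds. If \eqref{eq:cond} holds, then $\liminf\calE(\epsilon_n/2)>0$.
\end{coro}

The tests come from the next result. Let
\begin{equation}\label{eq:L}
L_\xi(y)\triangleq\prod_{v=1}^n\left(\frac12+\frac{\ind{y_v<\xi_v}}{2\xi_v}\right).
\end{equation}
This is the density of the data given $\xi$ when each mark is erased with probability $\frac12$. Note that $\langle L_\xi,L_{\xi'}\rangle=\sfK(\xi,\xi')$.

\begin{theorem}\label{thm:square}
For every $f\in L^2((0,1)^n)$ there is a statistic $T_f\ge0$, given by an explicit quadratic form in $f$, such that $\int T_f=\|f\|^2$ and, under \eqref{eq:marked},
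\begin{equation}\label{eq:square}
\E\left[\frac1{T_f(Y)}\,\Big|\,\xi\right]\le\frac1{\langle f,L_\xi\rangle^2}\qquad\text{for every }\xi\in(0,1]^n.
\end{equation}
\end{theorem}

By Markov's inequality, the test that rejects when $T_f>t$ has Type-I error at most $\|f\|^2/t$. Its Type-II error given $\xi$ is at most $t/\langle f,L_\xi\rangle^2$. To prove detectability, it is thus enough to find $f$ such that $\langle f,L_\xi\rangle/\|f\|\to\infty$ in probability.

\begin{remark}\label{rmk:general}
The proof of Theorem~\ref{thm:main} uses nothing about the law of $\xi$. It covers all alternatives under which, given some latent variable, the $p$-values are independent with nonincreasing densities. In particular, the signal strengths may be unequal and dependent.
\end{remark}

\subsection{Universality}

Now let $(\tilde Q,\tilde G)$ be a second noise model, possibly on another space, with profile $\tilde h$ and affinity $\tilde\rho$. Absolute continuity is not needed here.

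\begin{theorem}\label{thm:univ}
Let $R\ge1$. If $\tilde h(\delta)\le R\,h(\delta)$ for all $\delta\in[0,1]$, then
\[
\rho(\epsilon)\le\tilde\rho(\epsilon/R)\qquad\text{for all } n,\ \pi \text{ and }\epsilon.
\]
For $R=1$ the converse also holds.
\end{theorem}

The function that Cai and Wu used for \eqref{eq:iid} is therefore a complete invariant for the affinities in \eqref{eq:HT}. For instance, if $h$ and $\tilde h$ agree uniformly up to a factor $n^{o(1)}$, then the two models have the same $\underline\beta^*$ and $\overline\beta^*$ for every structure. The proof is short. It adapts the one-coordinate replacement argument used for the ``less noisy'' ordering of channels \cite{KM,PW}.

The theorem also preserves sharp constants.

\begin{coro}\label{cor:lind}
Let $\lambda=\E_Q(\Lambda-1)^2\in(0,\infty)$, and suppose that $\E_Q[(\Lambda-1)^2\ind{|\Lambda-1|>t}]=o(\lambda)$ for each $t>0$. Let $\rho_\mu$ be the affinity for the pair $\calN(0,1),\calN(\mu,1)$. For each $\eta\in(0,1)$ and all large $n$, simultaneously for all $\pi$ and $\epsilon$,
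\[
\rho_{(1+\eta)\sqrt\lambda}(\epsilon)\le\rho(\epsilon)\le\rho_{(1-\eta)\sqrt\lambda}(\epsilon).
\]
\end{coro}

Hence a sharp Gaussian detection boundary with $\mu\to0$, for any structure, holds with $\mu^2$ replaced by $\lambda$ for all noise models that satisfy this Lindeberg condition.

\section{Adaptive optimality}\label{sec:adapt}

The tests above depend on $G$ and $\epsilon$, which are rarely known. Suppose that the observations are $p$-values, so that $Q=U_1$, and let $\mathcal G$ be the class of all laws on $(0,1)$ with a nonincreasing density. This includes the $p$-values of every Gaussian convolution model with nonnegative signals. The class is closed under $G\mapsto G_\epsilon$, so we absorb $\epsilon$ into $G$ and write $\calE[G]$ for the optimal risk when $G$ is known.

\begin{theorem}\label{thm:adapt}
There is an absolute constant $C$ with the following property. For every $n\ge2$ and every $\pi$ there is a randomized test, depending only on $\pi$, whose Type-I error is at most $1/n$ and whose Type-II error is at most
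\[
4\,\calE\big[G_{1/(C\log n)}\big]+C/n\qquad\text{for every } G\in\mathcal G.
\]
\end{theorem}

Adaptation thus costs at most a logarithmic factor in $\epsilon$. In particular, the risk of this test vanishes for all $\beta<\underline\beta^*$, for every structure and every sequence in $\mathcal G$.

\section{Examples}\label{sec:ex}

In both examples the sites are the $n=\binom N2$ pairs of $N$ vertices.

\subsection{Arbitrary planted subgraphs}

Let $\Gamma$ be any graph on at most $N$ vertices. Under the null we observe an Erd\H os--R\'enyi graph $G(N,p)$. Under the alternative we observe its union with the edge set $S$ of a uniformly random copy of $\Gamma$. Put $\lambda=(1-p)/p$ and $Z=|S\cap S'|$, and define
\[
M_D(\lambda)=\sum_{j=0}^D\lambda^j\,\E\binom Zj,\qquad M_\infty(\lambda)=\E(1+\lambda)^Z.
\]

\begin{coro}\label{cor:graph}
For every $\Gamma$ and every $p\in(0,1)$,
\[
\frac1{M_\infty(\lambda)}\le\rho^2\le\frac1{M_\infty(\lambda/4)}.
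\]
For each $D\ge1$, there is a test with risk at most $2M_D(\lambda/4)^{-1/2}$ that thresholds a polynomial of degree at most $2D$ and uses $N^{O(D)}$ arithmetic operations.
\end{coro}

So the detection threshold of every graph is within a factor of four, in the odds $\lambda$, of the point where the plain second moment diverges. The quantity $M_D(\lambda)$ is the squared norm of the low-degree likelihood ratio \cite{KWB}. Its divergence is usually taken as evidence for an algorithm, and here it yields one at four times the value of $\lambda$.

The same bound extends to planted dense subgraphs. Suppose $\Lambda\le b$ and put $\chi^2=\E_Q(\Lambda-1)^2$. By \eqref{eq:hform} we have $h(\delta)\ge\delta^2\chi^2/(4b)$, while the model above has profile at most $\delta^2\lambda$. Theorem~\ref{thm:univ} and H\"older's inequality then give, at $\epsilon=1$,
\[
1/M_\infty(\chi^2)\le\rho^2\le1/M_\infty(\chi^2/(16b)).
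\]

\subsection{Hidden communities}

Let $S$ consist of the pairs inside a uniformly random set of $k=\lfloor N^\kappa\rfloor$ vertices, where $0<\kappa<1$. In this subsection we calibrate $\epsilon=N^{-\beta}$. We assume only that the Hellinger exponent
\begin{equation}\label{eq:E}
\sfE(s)=\lim_{N\to\infty}\frac{\log h(N^{-s})}{\log N}
\end{equation}
exists for all $s\ge0$, with $\sfE(0)=0$. By Lemma~\ref{lmm:h}, $\sfE(s)+s$ is nonincreasing and $\sfE(s)+2s$ is nondecreasing. Hence $\sfE(s)=-\theta$ has a unique solution $s=B(\theta)$ for each $\theta>0$. This $B(\theta)$ is the boundary of the unstructured problem \eqref{eq:iid} with $N^\theta$ observations, which is what \cite{CW} computes.

\begin{theorem}\label{thm:comm}
Under \eqref{eq:E}, the detection boundary is
\begin{equation}\label{eq:comm}
\beta^*=\max\Bigg\{B(\kappa),\ \ \sup_{j\ge1}\ \sup_{\substack{\theta_1,\dots,\theta_j\ge\kappa\\ \theta_1+\dots+\theta_j=j+1}}\frac1j\bigg(\sum_{i=1}^jB(\theta_i)-(j+1)(1-\kappa)\bigg)\Bigg\}.
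\end{equation}
\end{theorem}

The first term corresponds to scanning over all candidate communities. The term $j=1$ is the boundary obtained by ignoring the structure. The term $j\ge2$ corresponds to counting paths with $j$ edges whose $p$-values lie below $N^{-\theta_1},\dots,N^{-\theta_j}$. Subtree counts were used for sparse Bernoulli graphs in \cite{VA}.

For $Q=\calN(0,1)$ and $G=\calN(\sqrt{2r\log N},1)$, we have $B(\theta)=\theta\,\IDJ(r/\theta)$ by \eqref{eq:idj}. This function is concave, so equal $\theta_i$ are optimal, and \eqref{eq:comm} becomes
\[
\beta^*=\max\left\{\kappa\,\IDJ\Big(\frac r\kappa\Big),\ \ \sup_{j\ge1}\frac{j+1}j\left(\IDJ\Big(\frac{jr}{j+1}\Big)-1+\kappa\right)\right\}.
\]
For example, when $\kappa=1/4$ and $r=4/5$, the scan term is $0.25$ and the unstructured term is about $0.230$. The boundary is about $0.266$ and is attained at $j=2$.

\section{Discussions}\label{sec:disc}

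\subsection{The factor of two}

The kernel in Theorem~\ref{thm:main} cannot be improved. Suppose each mark in \eqref{eq:L} is kept with probability $c$ instead of $\frac12$. Take $n=1$, $S=\{1\}$ and $G=U_{1/2}$, so that $\rho^2=1-\epsilon^2/4+O(\epsilon^3)$. Inequality \eqref{eq:holder} below, with $f=1+c\epsilon(\Lambda-1)$, bounds the resulting capacity by $1-c^2\epsilon^2+O(\epsilon^3)$. The first inequality in \eqref{eq:main} thus forces $c\le\frac12$.

Theorem~\ref{thm:main} determines the critical exponents exactly, but not the sharp constant in the critical value of $\epsilon$. Some constant loss is inherent in second moment criteria, as the Gaussian model on a tree shows \cite{LPP}.

\subsection{Computation}

The capacity is a variational quantity, and evaluating it for a given structure can still be hard. The tests in Theorems~\ref{thm:square} and~\ref{thm:adapt} are not efficient in general. Theorem~\ref{thm:univ} is a statistical comparison and supplies no reduction between the two models. We do not know whether it has an analogue for polynomial-time tests.

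\section{Proofs}\label{sec:pf}

\subsection{Auxiliary results}

The following one-site inequality is the core of the paper. It is stated for vector-valued functions so that it can be iterated.

\begin{lemma}\label{lmm:one}
Let $\calH$ be a separable real Hilbert space and $f\in L^2((0,1);\calH)$. Put
\[
m(u)=\frac1u\int_0^uf,\qquad x(u)=\frac{m(1)+m(u)}2,\qquad d(u)=\frac{f(u)-m(u)}2,
\]
and define a function $\mathsf Af$ with values in $\calH\oplus\calH\oplus L^2((0,1);\calH)$ by
\[
(\mathsf Af)(u)=\Big(x(u)+d(u),\ \ d(u),\ \ r\mapsto\sqrt{2/r}\;d(r)\ind{r>u}\Big).
\]
Then $\int_0^1\|\mathsf Af\|^2=\int_0^1\|f\|^2$, and for every $p\in(0,1]$,
\begin{equation}\label{eq:one}
\frac1p\int_0^p\frac{\diff u}{\|(\mathsf Af)(u)\|^2}\le\frac1{\|x(p)\|^2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $m$ is locally absolutely continuous on $(0,1]$, with derivative $(f-m)/u$. Hence
\[
\frac{\diff}{\diff u}\big(u\|m\|^2\big)=\|f\|^2-\|f-m\|^2.
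\]
Since $u\|m(u)\|^2\le\int_0^u\|f\|^2\to0$ as $u\to0$, integration gives $\int_0^1\|f-m\|^2=V$, where
\[
V=\int_0^1\|f\|^2-\|m(1)\|^2=\int_0^1\|f-m(1)\|^2.
\]
The first component of $\mathsf Af$ equals $m(1)+(f-m(1))/2$, so its squared norm integrates to $\|m(1)\|^2+V/4$. The second contributes $V/4$. By Fubini's theorem the third contributes $2\int_0^1\|d\|^2=V/2$. The total is $\int_0^1\|f\|^2$.

To prove \eqref{eq:one}, fix $\tau>0$ and let
\[
W(u)=\tau+\|x(u)\|^2+2\int_u^1\frac{\|d(r)\|^2}r\,\diff r.
\]
Since $\diff x/\diff u=d/u$, we have for almost every $u$
\[
\tau+\|\mathsf Af\|^2=W+2\|d\|^2+2\langle x,d\rangle,\qquad
W^2\,\frac{\diff}{\diff u}\Big(\frac uW\Big)=W+2\|d\|^2-2\langle x,d\rangle.
\]
The product of the two right-hand sides is
\[
(W+2\|d\|^2)^2-4\langle x,d\rangle^2\ge W^2+4\|d\|^2\big(W-\|x\|^2\big)\ge W^2.
\]
Therefore
\[
\frac1{\tau+\|\mathsf Af\|^2}\le\frac{\diff}{\diff u}\Big(\frac uW\Big).
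\]
As $W\ge\tau$, the ratio $u/W$ vanishes at zero. The integral of the left-hand side over $(0,p)$ is thus at most $p/W(p)\le p/\|x(p)\|^2$. Letting $\tau\downarrow0$ completes the proof.
\end{proof}

\subsection{Proofs in Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Let $\mathsf A_v$ be the isometry of Lemma~\ref{lmm:one} applied in the variable $y_v$, and set
\[
T_f(y)=\|(\mathsf A_1\cdots\mathsf A_nf)(y)\|^2.
\]
Then $\int T_f=\|f\|^2$. Fix $\xi$, and let $\mathsf B_v$ be the bounded operator that integrates out $y_v$ against the $v$th factor of $L_\xi$. In the notation of Lemma~\ref{lmm:one}, $\mathsf B_v$ returns $x(\xi_v)$. The vector-valued version of each operator is its scalar version tensored with the identity, so operators with different indices commute.

For $0\le v\le n$ let $g_v=\mathsf A_1\cdots\mathsf A_v\mathsf B_{v+1}\cdots\mathsf B_nf$, a vector-valued function of $y_1,\dots,y_v$. We have $g_v=\mathsf A_v\varphi$ and $g_{v-1}=\mathsf B_v\varphi$ for the same function
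\[
\varphi=\mathsf A_1\cdots\mathsf A_{v-1}\mathsf B_{v+1}\cdots\mathsf B_nf.
\]
Apply \eqref{eq:one} with $p=\xi_v$ to $\varphi(y_1,\dots,y_{v-1},\cdot)$, for almost every $(y_1,\dots,y_{v-1})$. Since the law \eqref{eq:marked} is an absolutely continuous product measure, we obtain
\[
\E\big[\|g_v\|^{-2}\mid\xi\big]\le\E\big[\|g_{v-1}\|^{-2}\mid\xi\big].
\]
Finally, $\|g_n\|^2=T_f$ and $g_0=\langle f,L_\xi\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $f\in L^2$ write $F(\xi)=\langle f,L_\xi\rangle$. For $w\ge0$ write $L_w=\E[w(\xi)L_\xi]$. By Tonelli's theorem, the denominator in \eqref{eq:C} equals $\|L_w\|^2$.

\smallskip\noindent\emph{(Converse part)} For $f>0$, the inequalities of H\"older and Cauchy--Schwarz give
\begin{equation}\label{eq:holder}
\big(\E[w^{2/3}]\big)^3\le\big(\E[wF]\big)^2\,\E[F^{-2}]\le\|L_w\|^2\,\|f\|^2\,\E[F^{-2}].
\end{equation}
The density of $P_{\epsilon/2}$ is $L=\E[L_\xi]>0$. Take $f=L^{1/4}$, so that $\|f\|^2=\rho(\epsilon/2)$. By Jensen's inequality, $\E[F^{-2}]\le\int Lf^{-2}=\rho(\epsilon/2)$. Hence $\sfC(\epsilon)\le\rho(\epsilon/2)^2$.

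\smallskip\noindent\emph{(Direct part)} Define
\[
\Phi(f)=\|f\|^2+\E[F^{-2}]
\]
if $F>0$ almost surely, and $\Phi(f)=\infty$ otherwise. This functional is convex and coercive on $L^2$. It is lower semicontinuous by Fatou's lemma and finite at $f\equiv1$. It therefore has a minimizer, which we denote by $f$.

Minimizing over positive multiples of $f$ shows that $\|f\|^2=\E[F^{-2}]$. Call this number $a$, and put $w=F^{-3}$. For $g\ge0$ in $L^2$, the right derivative of $t\mapsto\Phi(f+tg)$ at zero is nonnegative. By monotone convergence of the difference quotients, this reads
\[
\langle f,g\rangle\ge\E\big[F^{-3}\langle g,L_\xi\rangle\big]=\langle L_w,g\rangle.
\]
Thus $0\le L_w\le f$ almost everywhere, and $\|L_w\|^2\le a$. Since $\E[w^{2/3}]=a$, we get $\sfC(\epsilon)\ge a^3/a=a^2$.

On the other hand, let $\ell$ be the density of $P_\epsilon$. By the Cauchy--Schwarz inequality and Theorem~\ref{thm:square},
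\[
\rho(\epsilon)^2=\Big(\int\sqrt\ell\Big)^2\le\int T_f\int\frac\ell{T_f}\le\|f\|^2\,\E[F^{-2}]=a^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
The formulae follow from \eqref{eq:rhoE}, \eqref{eq:main} and the monotonicity of $\rho$, since a factor of two in $\epsilon$ does not affect exponents. If \eqref{eq:cond} holds, taking $w=\mathbf 1_{A_n}$ shows that $\sfC(\epsilon_n)$ is bounded away from zero, and hence so is $\calE(\epsilon_n/2)$.

Conversely, suppose $\calE(\epsilon_n)\ge c$. Then $\sfC(\epsilon_n)\ge c^2$, so there is $w$ with $\E[w^{2/3}]=1$ and $\|L_w\|^2\le2/c^2$. Since $\sfK\ge1$, also $(\E w)^2\le2/c^2$. Let $A_n=\{w^{2/3}\ge\frac12\}$. H\"older's inequality gives
\[
\tfrac12\le\E[w^{2/3}\mathbf 1_{A_n}]\le(\E w)^{2/3}\,\Prob\{\xi\in A_n\}^{1/3},
\]
so $\Prob\{\xi\in A_n\}\ge c^2/16$. As $w^2\ge1/8$ on $A_n$, the expectation in \eqref{eq:cond} is at most $16/c^2$.
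\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
By Lemma~\ref{lmm:h}, $\tilde h(\delta/R)\le\tilde h(\delta)/R\le h(\delta)$. Replacing $\tilde G$ by $\tilde G_{1/R}$, we may assume $R=1$.

Consider a hybrid model in which each site uses one of the two pairs. Fix a site $v$ that uses $(Q,G)$, and let $z$ denote the observations at the other sites. With respect to a common dominating measure, let $q(z)$ and $\ell(z)$ be the densities of $z$ under the two hypotheses. Let $\delta(z)$ be the conditional probability that $v\in S$ under the alternative. None of these depends on the pair used at $v$.

Given $z$, the law of $Y_v$ is $Q$ under the null and $G_{\epsilon\delta(z)}$ under the alternative. The affinity of the hybrid model is therefore
\[
\int\sqrt{q(z)\ell(z)}\,\Big(1-\tfrac12h\big(\epsilon\delta(z)\big)\Big)\,\diff z.
\]
Switching site $v$ to $(\tilde Q,\tilde G)$ replaces $h$ by $\tilde h\le h$, which cannot decrease this integral. Switching all sites in turn proves the claim. The converse is the case $n=1$, $S=\{1\}$.
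\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lind}]
The Lindeberg condition implies $\lambda\to0$. By \eqref{eq:hform}, it also implies $h(\delta)=(1+o(1))\delta^2\lambda/4$ uniformly in $\delta\in(0,1]$. The Gaussian pair with $\mu\to0$ satisfies the same condition with $\lambda=e^{\mu^2}-1\sim\mu^2$. Now apply Theorem~\ref{thm:univ} with $R=1$ in both directions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adapt}}

For a non-null law in $\mathcal G$, the likelihood ratio is nonincreasing in each observation. Hence the optimal test rejects on a decreasing set, which we extend to a decreasing subset of $[0,1]^n$. Its power, given any $S$, can only grow when the observations become stochastically smaller.

\smallskip\noindent\emph{Step 1: a net.} For $G\in\mathcal G$, the function $\Delta(u)=G((0,u])-u$ is concave and vanishes at $0$ and $1$. If $\Delta(\frac12)\le n^{-2}$, then $G$ is within total variation distance $2n^{-2}$ of $Q$, so $\calE[G]\ge1-2/n$ and the claim is trivial. Assume otherwise.

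Let $J=\lceil3\log_2n\rceil$ and consider the grid $\{2^{-j},1-2^{-j}:1\le j\le J\}$. Both $\Delta(u)/u$ and $\Delta(1-u)/u$ are nonincreasing. Hence, on the closed interval between adjacent grid points, $\Delta$ is at most twice its value at either endpoint.

Round the values of $\Delta$ on the grid down to powers of two. Let $\Delta^\circ$ be the least concave majorant of the rounded values and of the value zero at $0$ and $1$. Then
\begin{equation}\label{eq:net}
\Delta^\circ\le\Delta\ \text{ on }[0,1],\qquad \Delta^\circ\ge\Delta/4\ \text{ on }[2^{-J},1-2^{-J}].
\end{equation}
Since $\Delta^\circ(u)\le1-u$, the function $u+\Delta^\circ(u)$ is the distribution function of some $G^\circ\in\mathcal G$. The exponents of adjacent rounded values differ by at most one. As $G$ varies, there are thus at most $(2\log_2n+2)3^{2J}\le n^{C_0}$ possible laws $G^\circ$, for an absolute constant $C_0$.

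\smallskip\noindent\emph{Step 2: the net loses little.} Put $m=\lceil8(C_0+1)\log n\rceil$. We claim that
\begin{equation}\label{eq:netrisk}
\calE[G^\circ_{1/m}]\le\calE[G_{1/(4m)}]+2n^{-2}.
\end{equation}
Replace each observation below $2^{-J}$ by $0$ and each observation above $1-2^{-J}$ by $1-2^{-J}$. Then apply the optimal test for $G_{1/(4m)}$. Under the null, the data are changed with probability at most $2n2^{-J}\le2n^{-2}$. The replacement never increases an observation, and by \eqref{eq:net} it turns a draw from $G^\circ_{1/m}$ into a variable stochastically smaller than $G_{1/(4m)}$. This proves \eqref{eq:netrisk}.

\smallskip\noindent\emph{Step 3: amplification.} Form $m$ arrays of $n$ entries. For each site $v$, put $Y_v$ into a uniformly chosen array, and fill position $v$ of the other arrays with fresh uniform variables. For each $G^\circ$ in the net with $\calE[G^\circ_{1/m}]\le\frac14$, apply the optimal test for $G^\circ_{1/m}$ to every array. Reject the null if one of these tests rejects on at least half of the arrays.

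Under the null the arrays are independent. Hoeffding's inequality bounds the Type-I error by $n^{C_0}e^{-m/8}\le1/n$.

Now fix $G$ and its approximation $G^\circ$. If $\calE[G^\circ_{1/m}]>\frac14$, the claim is trivial by \eqref{eq:netrisk}. Otherwise let $b(S)$ be the Type-II error, given $S$, of the optimal test for $G^\circ_{1/m}$. Given $S$, each array has independent entries with law $G_{1/m}$ on $S$. This law is stochastically smaller than $G^\circ_{1/m}$, so the indicator $I_i$ that the test accepts array $i$ has mean at most $b(S)$.

Let $\zeta_{vi}$ indicate that site $v$ was sent to array $i$. We may generate entry $(v,i)$ from an independent uniform variable $V_{vi}$. It equals $G^{-1}(V_{vi})$, which is at most $V_{vi}$, if $v\in S$ and $\zeta_{vi}=1$, and it equals $V_{vi}$ otherwise. Given the $V$'s, $I_i$ is a nonincreasing function of $(\zeta_{vi})_v$. Indicators of balls in bins are negatively associated \cite{DR}, so the mean of a product of nonnegative nonincreasing functions of disjoint groups of them is at most the product of the means. The $V$'s are independent across arrays, and hence
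\[
\E\big[e^{t\sum_iI_i}\mid S\big]\le\prod_i\E\big[e^{tI_i}\mid S\big],\qquad t>0.
\]
Hoeffding's bound therefore applies. If $b(S)\le\frac14$, our test accepts with conditional probability at most $e^{-m/8}\le1/n$. By Markov's inequality, $\Prob\{b(S)>\frac14\}\le4\calE[G^\circ_{1/m}]$. Together with \eqref{eq:netrisk}, this proves the theorem. \qed

\subsection{Proofs in Section~\ref{sec:ex}}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Here $\epsilon=1$, the marks equal $p$ on $S$, and edge $e$ is present when $y_e<p$. The likelihood ratio $\ell$ satisfies $\int\ell^2=M_\infty(\lambda)$. The lower bound follows from H\"older's inequality $1\le(\int\sqrt\ell)^2\int\ell^2$.

For the upper bound, let $\psi(u)=\ind{u<p}/p-1$, which has mean zero and variance $\lambda$. Put
\[
f(y)=\sum_{|W|\le D}\Prob\{W\subset S\}\prod_{e\in W}\frac{\psi(y_e)}2,
\]
where $W$ ranges over sets of pairs. By orthogonality, $\|f\|^2=M_D(\lambda/4)$. For a fixed copy $S$,
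\[
\langle f,L_\xi\rangle=\sum_{W\subset S,\,|W|\le D}\Prob\{W\subset S'\}(\lambda/4)^{|W|}=M_D(\lambda/4),
\]
because by symmetry the sum does not depend on $S$. Theorem~\ref{thm:square} with the threshold $M_D(\lambda/4)^{3/2}$ gives the stated risk. For $D=n$, the last display in the proof of Theorem~\ref{thm:main} gives $\rho^2\le1/M_\infty(\lambda/4)$.

The map $\mathsf A$ sends the constant $1$ to a constant unit vector. So $T_f$ is a sum over pairs $(W,W')$ of products of explicit functions of $y_e$, with $e\in W\cup W'$. Replace $T_f$ by its conditional expectation given the graph, which is the same under both hypotheses. By Jensen's inequality both error bounds persist, and the result is a polynomial of degree at most $2D$ in the edge indicators. It has $N^{O(D)}$ terms, and each coefficient $\Prob\{W\subset S\}$ is found by counting copies of $W$ in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
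Let $\beta^\sharp$ be the right-hand side of \eqref{eq:comm}. For $s_1,\dots,s_j\ge B(\kappa)$, put $\theta_i=-\sfE(s_i)\ge\kappa$ and
\[
a=(j+1)\kappa+\sum_{i=1}^j(s_i-\theta_i-\beta),\qquad
b=(j+1)\big(\kappa-\tfrac12\big)+\sum_{i=1}^j\big(s_i-\tfrac12\theta_i-\beta\big).
\]
In each $s_i$, $a$ is nonincreasing and $b$ is nondecreasing. Also $2(a-b)=j+1-\sum_i\theta_i$. We can therefore move the $s_i$ until $\sum_i\theta_i=j+1$ without decreasing $\min(a,b)$. At such a point
\[
a=b=\sum_iB(\theta_i)-(j+1)(1-\kappa)-j\beta.
\]
Consequently, for all $j$ and all $s_i\ge B(\kappa)$,
\begin{equation}\label{eq:ab}
\min(a,b)\le j(\beta^\sharp-\beta).
\end{equation}

\smallskip\noindent\emph{(Direct part)} Suppose first that $\beta<B(\kappa)$, so that $kh(\epsilon)/\log N\to\infty$. Subadditivity of the square root gives
\[
\rho\le\binom Nk^{1/2}\big(1-h(\epsilon)/2\big)^{\binom k2}\to0.
\]

By monotonicity it remains to treat $B(\kappa)<\beta<\beta^\sharp$. Choose $j$ and $s_1,\dots,s_j\ge B(\kappa)$ with $a=b>0$, and fix $0<\eta<a/j$. Set
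\[
p_i=N^{-\theta_i-\eta},\qquad q_i=p_iN^{s_i-\beta},\qquad
\tilde G=\Big(1-\sum_iq_i\Big)U_1+\sum_iq_iU_{p_i}.
\]
Since $s_i-\theta_i\le B(\kappa)-\kappa$, we have $kq_i\le1$. The squared Hellinger distance is convex, and it is bounded by twice the total variation and by the $\chi^2$-divergence. With $x_i=\epsilon\delta N^{s_i}$, the profile of $(U_1,\tilde G)$ therefore satisfies
\[
\tilde h(\delta)\le C_j\sum_i\min\big(\delta q_i,\ \delta^2q_i^2/p_i\big)=C_j\sum_ip_i\min(x_i,x_i^2).
\]
By Lemma~\ref{lmm:h}, $h(\epsilon\delta)\ge\frac14N^{-\theta_i+o(1)}\min(x_i,x_i^2)$ uniformly in $\delta$. Thus $\tilde h(\delta)\le h(\epsilon\delta)$ for all $\delta$ when $N$ is large. By Theorem~\ref{thm:univ}, it suffices to detect the alternative with law $\tilde G$ on $S$.

In that model, each pair in $S$ independently has type $i$, and mark $p_i$, with probability $q_i$. Let $\psi_i(u)=\ind{u<p_i}/p_i-1$ and
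\[
f(y)=\sum_{v_0,\dots,v_j\text{ distinct}}\ \prod_{i=1}^j\psi_i(y_{v_{i-1}v_i}).
\]
Each term is orthogonal to all others except that of the reversed path, so $\|f\|^2\le2N^{j+1}/\prod_ip_i$. Each term has a nonnegative inner product with $L_\xi$. Hence $\langle f,L_\xi\rangle\ge4^{-j}X/\prod_ip_i$, where $X$ counts the paths in the community whose $i$th edge has type $i$ for all $i$.

We have $\E X\sim k\prod_i(kq_i)=N^{a-j\eta+o(1)}\to\infty$. A nonempty set of edges of a path has more vertices than edges, and $kq_i\le1$. So every such subpattern also has expected count of order at least $\E X$. Expanding the variance over pairs of paths that share an edge gives $\mathrm{Var}\,X=O(\E X)$, and $X/\E X\to1$ in probability. With probability tending to one,
\[
\langle f,L_\xi\rangle^2/\|f\|^2\ge N^{2b-j\eta+o(1)}\to\infty.
\]
Theorem~\ref{thm:square} now provides a test with vanishing risk.

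\smallskip\noindent\emph{(Converse part)} Let $\beta>\beta^\sharp$. Put $\gamma=-(\kappa+\sfE(\beta))/2>0$ and $J=2/\gamma$. Fix $\eta>0$ with $3\eta\le\gamma$, $\eta\le1$ and $\eta(3J+4)<\beta-\beta^\sharp$. For $0\le l\le M=\lceil2/\eta\rceil$, set
\[
p_l=N^{\sfE(\beta+l\eta)+3\eta},\qquad q_l=p_lN^{l\eta},
\]
so that $kq_l\le N^{-\gamma}$. Let $\hat G$ give weight $q_l$ to $U_{p_l}$ for each $l$, weight $q_M$ to the point mass at zero, and the remaining weight to $U_1$.

We check that the profile of $(U_1,\hat G)$ satisfies $\hat h(\delta)\ge h(\epsilon\delta)$ for all $\delta$ when $N$ is large. If $N^{-l\eta}\le\delta\le N^{-(l-1)\eta}$ with $1\le l\le M$, then $\hat G_\delta([0,p_l])\ge\frac32p_l$. Hence, for an absolute constant $c>0$,
\[
\hat h(\delta)\ge c\,p_l\ge c\,N^{\sfE(\beta+(l-1)\eta)+\eta}\ge h(\epsilon\delta).
\]
If $\delta\le N^{-M\eta}$, the atom at zero and Lemma~\ref{lmm:h} give
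\[
\hat h(\delta)\ge\delta q_M\ge\delta N^{M\eta}h(\epsilon N^{-M\eta})\ge h(\epsilon\delta).
\]
By Theorem~\ref{thm:univ}, it suffices to prove that the risk tends to one when the law on $S$ is $\hat G$.

The atom is negligible. For $j=1$ and $s_1=\beta+M\eta$ we have $\theta_1\ge s_1\ge2$, so $a\le b$. Then \eqref{eq:ab} gives $k^2q_M\le N^{a+3\eta}\to0$. We may thus replace the atom by $U_1$. By the second inequality of Theorem~\ref{thm:main} and Remark~\ref{rmk:general}, it remains to show that the capacity tends to one when each pair in $S$ has mark $p_l$ with probability $2q_l$.

Call a tree with edge types $l_1,\dots,l_j$ \emph{admissible} if $k\prod_i(kq_{l_i})\ge N^{-\eta}$. Admissible trees have at most $J$ edges. Let $A$ be the event that the pairs with marks below one form a forest, all of whose subtrees are admissible. The expected number of marked cycles tends to zero. So does the expected number of inadmissible marked trees with at most $J+1$ edges, and every larger tree contains one of these. Hence $\Prob(A)\to1$.

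For an admissible tree, let $s_i=\beta+l_i\eta$. Then $a\ge-\eta(1+3J)>\beta^\sharp-\beta$, so \eqref{eq:ab} forces $b\le\beta^\sharp-\beta$. Therefore
\begin{equation}\label{eq:tree}
N^{j+1}\Big(\frac kN\Big)^{2j+2}\prod_i\frac{q_{l_i}^2}{p_{l_i}}\le N^{2b+3J\eta}\le N^{\beta^\sharp-\beta}.
\end{equation}
Now use
\[
\sfK(\xi,\xi')\le\prod_e\Big(1+\frac{\ind{\xi_e<1,\ \xi'_e<1}}{\sqrt{\xi_e\xi'_e}}\Big)
\]
and expand the product over sets $W$ of pairs. On $A$, only forests with admissible components contribute. The $v(W)$ vertices of $W$ all lie in the community with probability at most $(k/N)^{v(W)}$. The resulting bound factorizes over the components of $W$, and so
\[
\E\big[\sfK(\xi,\xi')\ind{\xi,\xi'\in A}\big]\le\exp\Bigg\{\sum_{W\text{ a tree}}\bigg(\Big(\frac kN\Big)^{v(W)}\sum_{(l_e)\text{ admissible}}\ \prod_{e\in W}\frac{2q_{l_e}}{\sqrt{p_{l_e}}}\bigg)^2\Bigg\}.
\]
There are $O(N^{j+1})$ trees with $j\le J$ edges, each with a bounded number of type assignments. By \eqref{eq:tree}, the exponent tends to zero. Taking $w=\mathbf 1_A$ in \eqref{eq:C} shows that the capacity tends to one.
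\end{proof}

\appendix
\section{Properties of the Hellinger profile}

When $G\ll Q$, the definition \eqref{eq:h} can be written as
\begin{equation}\label{eq:hform}
h(\delta)=\delta^2\,\E_Q\left[\frac{(\Lambda-1)^2}{\big(1+\sqrt{1+\delta(\Lambda-1)}\big)^2}\right].
\end{equation}
In general one adds $\delta$ times the mass of the singular part of $G$.

\begin{lemma}\label{lmm:h}
For $0<\delta_1\le\delta_2\le1$,
\[
\frac{h(\delta_1)}{\delta_1}\le\frac{h(\delta_2)}{\delta_2},\qquad \frac{h(\delta_2)}{\delta_2^2}\le\frac{4h(\delta_1)}{\delta_1^2}.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $h$ is convex and $h(0)=0$. For the second, the denominator in \eqref{eq:hform} is nondecreasing in $\delta$ where $\Lambda\ge1$, and lies in $[1,4]$ where $\Lambda<1$. The singular term, divided by $\delta^2$, is nonincreasing.
\end{proof}

\end{document}
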